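# SLE and triangles: a proof without the trace

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $4<\kappa<8$, Dubédat showed that the probabilities that $\mathrm{SLE}_\kappa$ swallows a point $z$ before, together with, or after the point $1$ are barycentric coordinates in an isosceles triangle. We give a short proof based on Itô's formula, martingale convergence and the Schwarz–Christoffel formula. It needs neither the existence of the SLE trace nor any estimate of harmonic measure. The same argument covers the half-strip for $\kappa=8$ and general triangles for $\mathrm{SLE}(\kappa,\rho)$.

## 1 Introduction

Cardy's formula [Ca] for crossing probabilities in critical percolation becomes linear in an equilateral triangle. This remark is due to Carleson, and Smirnov [Sm] proved the formula in this form for site percolation on the triangular lattice. Dubédat [D] found a triangle that plays the same role for each of Schramm's processes $\mathrm{SLE}_\kappa$ [Sc] with $4<\kappa<8$. Write $\tau_z$ for the swallowing time of $z$, and $F$ for the conformal map of the half-plane onto this triangle that sends $0,1,\infty$ to the vertices. His main result [D, Proposition 1] is the identity
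$$F(z)=F(0)\,\mathbb P(\tau_z<\tau_1)+F(1)\,\mathbb P(\tau_z=\tau_1)+F(\infty)\,\mathbb P(\tau_z>\tau_1).\tag{1}$$
It implies that SLE started from one corner has a uniform hitting distribution on the opposite side. It was later used by Alberts and Sheffield [AS] and by Alberts and Kozdron [AK], who refer to [D] for the full proof.

Formula (1) comes from stopping the martingale $F(w_t)$, where $w_t$ is the ratio of the images of $z$ and $1$ under the centered Loewner flow. The difficulty is to show that $w_t\to1$ when both points are swallowed at once, since the ratio then takes the form $0/0$. In [D] this is done geometrically: the trace closes a loop around the two points, and one controls three harmonic measures while it does so. This relies on the theorem of Rohde and Schramm [RS] that SLE is generated by a curve. For real $z$, the earlier proof in [RS, Lemma 6.6] also uses the trace, together with extremal distance.

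For real $z>0$ there is also an argument by stochastic calculus, given in the lecture notes of Berestycki and Norris [BN]. It plays the finite quadratic variation of a bounded martingale against the divergence of $\int dt/Y_t^2$ for a Bessel process $Y$. That argument is the closest to ours, and we borrow its idea. It uses the order of the two points on the line to confine the ratio to an interval. For complex $z$, it leaves two possible limits, $1$ and $\infty$.

In this note we observe that the quadratic variation can be written in two ways, one for each of the two points. When the points are swallowed together, the first expression forces the limit into $\{1,\infty\}$ and the second forces it into $\{0,1\}$. This replaces all the geometry. The martingale is Dubédat's and Lemma 1 below is classical. We obtain both from a single Itô differential, so the time change and the Bessel process arguments of [D] are not needed for (1) either.

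## 2 Chordal SLE

Let $W=\sqrt\kappa B$, where $B$ is a standard real Brownian motion started at $0$. Let $\mathbb H$ be the upper half-plane and $\overline{\mathbb H}=\mathbb H\cup\mathbb R$. For $z\in\overline{\mathbb H}\setminus\{0\}$, the Loewner equation
$$\partial_tg_t(z)=\frac2{g_t(z)-W_t},\qquad g_0(z)=z,$$
has a maximal solution on an interval $[0,\tau_z)$. If $\tau_z<\infty$, then $g_t(z)-W_t\to0$ as $t\nearrow\tau_z$. Real points stay real, points of $\mathbb H$ stay in $\mathbb H$, and distinct solutions never meet.

Besides Itô's formula, we use two textbook facts.

**Martingale convergence** ([RY], Chapter V, §1). Let $N$ be a continuous real local martingale on a stochastic interval $[0,\sigma)$, started from a constant. Then $N$ is a Brownian motion run with the clock $\langle N\rangle$. So, almost surely, $N$ has a finite limit at $\sigma$ if and only if $\langle N\rangle_\sigma<\infty$, and this is the case if $N$ is bounded below. If $N$ is bounded, its limit has mean $N_0$. Taking real and imaginary parts, for a continuous adapted complex integrand $H$ we have, almost surely,
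$$\int_0^tH_s\,dW_s\ \text{ converges in $\mathbb C$ as }t\nearrow\sigma\quad\Longleftrightarrow\quad\int_0^\sigma|H_s|^2\,ds<\infty.\tag{2}$$

**The Schwarz–Christoffel formula** ([Ahl], Chapter 6). Let $\alpha,\beta>0$ with $\alpha+\beta<1$. With arguments taken in $[0,\pi]$, the map
$$F(w)=\int_0^wu^{\alpha-1}(u-1)^{\beta-1}\,du\tag{3}$$
is conformal on $\mathbb H$ and is a homeomorphism of $\overline{\mathbb H}\cup\{\infty\}$ onto a closed triangle. The vertices $a=F(0)$, $b=F(1)$, $c=F(\infty)$ have angles $\alpha\pi$, $\beta\pi$, $(1-\alpha-\beta)\pi$.

By (3), $F$ extends holomorphically across $\mathbb R\setminus\{0,1\}$, so the computations below also apply to real points.

## 3 A logarithmic normalization of SLE

Let $4<\kappa\le8$, and put
$$\alpha=1-\frac4\kappa,\qquad\beta=\frac8\kappa-1=1-2\alpha.$$
The process $Z_t=g_t(z)-W_t$ satisfies $dZ_t=2\,dt/Z_t-dW_t$. By Itô's formula,
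$$d\log Z_t=-\frac{dW_t}{Z_t}-\frac{\kappa\alpha}2\,\frac{dt}{Z_t^2}.\tag{4}$$

**Lemma 1.** *For each $z\in\overline{\mathbb H}\setminus\{0\}$, almost surely $\int_0^{\tau_z}|Z_t|^{-2}\,dt=\infty$.*

*Proof.* On the event that the integral is finite, (2) and (4) show that $\log Z_t$ converges as $t\nearrow\tau_z$. So $Z_t$ has a finite nonzero limit. If $\tau_z<\infty$, this contradicts $Z_t\to0$. If $\tau_z=\infty$, it contradicts the finiteness of the integral. $\square$

Now fix $z\in\overline{\mathbb H}\setminus\{0,1\}$. For $t<\sigma=\tau_z\wedge\tau_1$, set
$$Y_t=g_t(1)-W_t>0,\qquad w_t=\frac{Z_t}{Y_t}\in\overline{\mathbb H}\setminus\{0,1\}.$$
Write $p=1/Y_t$ and $q=1/Z_t$, so that $w_t=p/q$. Subtracting (4) for the point $1$ from (4) for the point $z$, we get
$$d\log w_t=(p-q)\,dW_t+\frac{\kappa\alpha}2\,(p^2-q^2)\,dt.$$
Let $G=F\circ\exp$, with $F$ given by (3). At the point $\log w_t$,
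$$G'=w_t^{\alpha}(w_t-1)^{-2\alpha},\qquad\frac{G''}{G'}=-\alpha\,\frac{w_t+1}{w_t-1}=-\alpha\,\frac{p+q}{p-q}.$$
The drift of $F(w_t)=G(\log w_t)$ is therefore
$$\frac\kappa2\Big[\alpha(p^2-q^2)\,G'+(p-q)^2\,G''\Big]=0.$$
Hence $dF(w_t)=H_t\,dW_t$, with $H_t=(p-q)G'$. Since $p-q=(w_t-1)/Z_t$ and $Z_t=w_tY_t$, the modulus of $H_t$ has two expressions:
$$|H_t|=\frac{|w_t|^{\alpha-1}\,|w_t-1|^{\beta}}{Y_t}=\frac{|w_t|^{\alpha}\,|w_t-1|^{\beta}}{|Z_t|}.\tag{5}$$

## 4 Privileged geometries

### Case $4<\kappa<8$

Here $F$ maps onto the isosceles triangle $T_\kappa$ with angles $(1-\frac4\kappa)\pi$ at $a$ and $c$, and $(\frac8\kappa-1)\pi$ at $b$. The local martingale $F(w_t)$ is bounded, so it converges as $t\nearrow\sigma$. As $F$ is a homeomorphism, $w_t$ tends to some $\ell\in\overline{\mathbb H}\cup\{\infty\}$. Moreover,
$$\mathbb E\,F(\ell)=F(z),\qquad\int_0^\sigma|H_t|^2\,dt<\infty\quad\text{a.s.}\tag{6}$$
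We identify $\ell$ on each of the three events.

- If $\tau_z<\tau_1$, then $Z_t\to0$ and $Y_t\to Y_\sigma\ne0$, so $\ell=0$.

- If $\tau_z>\tau_1$, then $Y_t\to0$ and $Z_t\to Z_\sigma\ne0$, so $\ell=\infty$.

- If $\tau_z=\tau_1$, finite or not, then $\int_0^\sigma Y_t^{-2}\,dt$ and $\int_0^\sigma|Z_t|^{-2}\,dt$ are both infinite by Lemma 1. The two numerators in (5) have limits in $[0,\infty]$, and by (6) both limits must be zero. Recall that $\alpha,\beta>0$ and $\alpha+\beta<1$. So the first limit is zero only if $\ell\in\{1,\infty\}$, and the second only if $\ell\in\{0,1\}$. Hence $\ell=1$.

The identity $\mathbb E\,F(\ell)=F(z)$ is now exactly (1). Since $a,b,c$ are not collinear, we have proved Dubédat's theorem, boundary points included.

**Proposition 1.** *Let $4<\kappa<8$ and $z\in\overline{\mathbb H}\setminus\{0,1\}$. Then*
$$\mathbb P(\tau_z<\tau_1),\qquad\mathbb P(\tau_z=\tau_1),\qquad\mathbb P(\tau_z>\tau_1)$$
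*are the barycentric coordinates of $F(z)$ with respect to the vertices $a,b,c$ of $T_\kappa$.*

The corollaries in [D] follow. Let $T^0$, $T^1$, $T^\infty$ be the images under $F$ of the sets of $z\in\mathbb H$ with $\tau_z<\tau_1$, $\tau_z=\tau_1$, $\tau_z>\tau_1$ respectively.

**Corollary 1.** *The expected area of each of $T^0$, $T^1$, $T^\infty$ is one third of the area of $T_\kappa$.*

*Proof.* The lifetime $\tau_z$ is lower semicontinuous in $(W,z)$, hence jointly measurable, so Fubini's theorem applies. Each barycentric coordinate has mean value $1/3$ over the triangle. $\square$

The next two statements are about the trace $\gamma$, so they presuppose its existence [RS]. We use the standard fact that, for $x>0$, $\tau_x$ is the first time at which $\gamma$ visits $[x,\infty)$ (see [L], Chapter 6, or [BN]). By definition, $F(\gamma)$ is chordal $\mathrm{SLE}_\kappa$ in $T_\kappa$ from $a$ to $c$.

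**Corollary 2 (Cardy's formula).** *The path $F(\gamma)$ almost surely reaches the side $(b,c)$, and the point where it first does so is uniformly distributed on that side.*

*Proof.* For $x>1$, the point $F(x)$ lies on $(b,c)$. Proposition 1 gives
$$\mathbb P(\tau_1<\infty,\ \gamma_{\tau_1}<x)=\mathbb P(\tau_x>\tau_1)=\frac{|F(x)-b|}{|c-b|}.$$
Letting $x\to\infty$ and $x\searrow1$ shows that $\tau_1<\infty$ and $\gamma_{\tau_1}>1$ almost surely. So $F(\gamma_{\tau_1})$ is the first point of $(b,c)$ visited, and the display says that its law is uniform. $\square$

**Corollary 3.** *The variable $1/\gamma_{\tau_1}$ has the beta law with parameters $(1-\frac4\kappa,\frac8\kappa-1)$.*

*Proof.* The density of $\gamma_{\tau_1}$ on $(1,\infty)$ is proportional to $F'(x)=x^{\alpha-1}(x-1)^{\beta-1}$. With $u=1/x$, it becomes $u^{-\alpha-\beta}(1-u)^{\beta-1}=u^{\alpha-1}(1-u)^{\beta-1}$. $\square$

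### Case $\kappa=8$

Now $\alpha=1/2$ and $\beta=0$, and (3) gives $F(w)=\log\frac{1-\sqrt w}{1+\sqrt w}$. The function $\Phi=1-iF/\pi$ maps $\mathbb H$ onto the half-strip $\{\zeta:0<\Re\zeta<1,\ \Im\zeta>0\}$, with $\Phi(0)=1$ and $\Phi(\infty)=0$.

The real and imaginary parts of $\Phi(w_t)$ are nonnegative local martingales. They therefore converge, so $w_t$ has a limit $\ell$ and $\int_0^\sigma|H_t|^2\,dt<\infty$. The numerators in (5) are $|w_t|^{-1/2}$ and $|w_t|^{1/2}$, and they cannot both tend to zero. By Lemma 1, it follows that $\mathbb P(\tau_z=\tau_1)=0$, a fact which [D] takes from [RS]. On the other two events, $\ell$ is $0$ or $\infty$ as before. Since $\Re\Phi$ is bounded, we obtain
$$\mathbb P(\tau_z<\tau_1)=\Re\Phi(z).$$

## 5 $\mathrm{SLE}(\kappa,\rho)$ and general triangles

In [D, Section 7], Dubédat gives the corresponding local martingale for the $\mathrm{SLE}(\kappa,\rho)$ processes of [LSW]. Our argument identifies its limit as well. With the force point at $1$, the driving process satisfies $dW_t=\sqrt\kappa\,dB_t-\rho\,dt/Y_t$. Take
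$$\kappa>4,\qquad\frac\kappa2-4<\rho<\frac\kappa2-2,\qquad\alpha=1-\frac4\kappa,\qquad\beta=1-2\alpha+\frac{2\rho}\kappa.$$
These conditions amount to $\alpha,\beta>0$ and $\alpha+\beta<1$, so triangles of every shape occur in (3).

**Proposition 2.** *For these parameters, (1) holds for every $z\in\mathbb H$.*

*Proof.* The process $Y/\sqrt\kappa$ is a Bessel process of dimension $1+2(\rho+2)/\kappa\in(1,2)$. Hence $\tau_1$ and $\int_0^{\tau_1}dt/Y_t$ are finite ([RY], Chapter XI), and $W$ is continuous on $[0,\tau_1]$.

Formula (4) is unchanged. The ratio $G''/G'$ gains the term $2\rho p/(\kappa(p-q))$. This adds $\rho p(p-q)G'\,dt$ to $dF(w_t)$, which cancels the contribution of the drift of $W$. So $dF(w_t)=\sqrt\kappa\,H_t\,dB_t$, and (5) holds with the new $\beta$.

The proof of Lemma 1 still applies to $Y$, because the drift of $\log Y_t$ is still a constant multiple of $Y_t^{-2}$. For $Z$, the Loewner equation gives
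$$\Im Z_t=\Im z\,\exp\Big(-2\int_0^t|Z_s|^{-2}\,ds\Big).$$
So $\int_0^{\tau_z}|Z_t|^{-2}\,dt=\infty$ whenever $\tau_z<\infty$, and in particular when $\tau_z=\tau_1$. The three events are now handled exactly as in Section 4. $\square$
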